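# Domain walls beyond the low-temperature limit: an exact bound and the next order of the Ginzburg–Landau to elastic line reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A domain wall of the two-dimensional Ginzburg–Landau model is commonly replaced by an elastic line whose parameters are read off the zero-temperature soliton. In this mapping, the ratio of stiffness to friction equals the bare diffusion constant of the order parameter. We first prove an inequality for the lattice response function, valid at every positive temperature, for every system size and for every realization of bounded random-bond disorder. It implies that an elastic line describing the clean wall must have a strictly smaller ratio. We then carry the mapping one order further in temperature, and obtain the friction, stiffness, driving force and full pinning correlator. The ratio is reduced by the cutoff-independent factor $1-0.198\,T/T^\star$, where $T^\star$ is the energy scale of the wall. The results are checked against a sum rule and a separate calculation for a driven wall.

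## I. Introduction

Domain walls in magnetic and ferroelectric films are usually analyzed as elastic lines in a random potential. Their roughness and dynamics are then governed by a stiffness $c$, a friction $\tilde\eta$ and a pinning correlator $\Gamma$. To use this description quantitatively, one needs these quantities in terms of bulk parameters, at the temperature of the experiment.

Caballero, Agoritsas, Lecomte and Giamarchi [1] obtained such a mapping by projecting the Ginzburg–Landau (GL) dynamics onto the translations of a soliton. It yields the Edwards–Wilkinson (EW) equation, with quenched forces when the bulk is disordered. Their simulations confirm it at low temperature, and depart from it above $T\simeq0.15\,T^\star$. The mapping has no temperature dependence in its parameters, and so cannot describe this departure.

The leading order goes back, for clean systems, to Allen and Cahn [2] and to the drumhead model [3,4]. Sarfati, Tailleur and van Wijland [5] recently embedded it in a systematic weak-noise expansion, which recovers the same coefficients and also produces nonlinear terms. The elastic description has been confronted with GL simulations of depinning [6] and of shrinking domains [7]. The one-loop tension and profile of a kink are known from field theory [8–10]. Bulk fluctuations in interface dynamics were treated perturbatively in Refs. [11,12], and Spohn gave a Green–Kubo formula for the mobility [13]. We know of no earlier comparison of $c/\tilde\eta$ with its Allen–Cahn value that holds at all temperatures. Nor do we know of an evaluation of the first thermal correction to the friction or to $\Gamma$ for the two-dimensional wall.

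In this work we provide both. In Sec. II we prove an exact inequality for the bulk response and deduce a bound on $c/\tilde\eta$. In Sec. III we compute the line parameters at first order in temperature, and in Sec. IV we apply them to the roughness. In Sec. V we obtain the pinning correlator at the same order. We conclude in Sec. VI. The inequality of Sec. II, whose proof is completed in Appendix A, is rigorous. Sections III–V and Appendices B and C rely on standard perturbation theory, without rigorous control of the remainders.

## II. From bulk response to interface response (any temperature)

We consider a non-conserved order parameter with

$$
\mathcal H=\int d^2r\Big[\frac\gamma2|\nabla\varphi|^2+(1+\epsilon\zeta)V(\varphi)-h\varphi\Big],\qquad
\eta\,\partial_t\varphi=-\frac{\delta\mathcal H}{\delta\varphi}+\xi. \tag{1}
$$

Here $V=-\frac\alpha2\varphi^2+\frac\delta4\varphi^4$, the white noise $\xi$ has strength $2\eta T$, and $\zeta(\mathbf r)$ is quenched. We set $\varphi_0=\sqrt{\alpha/\delta}$, $w=\sqrt{2\gamma/\alpha}$ and $T^\star=\alpha\gamma/\delta$. The boundary values $-\varphi_0$ on the left and $+\varphi_0$ on the right impose a wall $x=u(y,t)$. Its elastic description is

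$$
\tilde\eta\,\partial_tu=c\,\partial_y^2u+F_p(u,y)+F+\tilde\xi, \tag{2}
$$

with a noise of strength $2\tilde\eta T$. The parameters of Ref. [1] are

$$
c_0=\frac{4T^\star}{3w},\qquad \tilde\eta_0=\frac\eta\gamma\,c_0,\qquad F_0=-2\varphi_0h. \tag{3}
$$

Equation (1) needs a short-distance cutoff. We use a square lattice of mesh $\ell$, with the nearest-neighbor gradient, and set $\ell=1$ in this section. The lattice has $L_x\times L_y$ sites and is periodic along $y$. The disorder is arbitrary, provided that $\nu_r=1+\epsilon\zeta_r$ stays in a fixed interval $[\nu_-,\nu_+]$ with $\nu_->0$.

Let $\chi_{rr'}(z)$ be the Laplace transform of the equilibrium response, at $h=0$, of $\varphi_r$ to a field applied at $r'$. We define

$$
\chi(q,z)=\frac1{L_y}\sum_{r,r'}e^{-iq(y-y')}\chi_{rr'}(z),\qquad \hat q^2=2-2\cos q .
$$

Our first result is the following. *For every $T>0$ there is a constant $\kappa\in(0,1)$, depending only on $T,\alpha,\delta,\gamma,\nu_\pm$, such that*

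$$
\chi(q,z)\ \ge\ \chi\Big(0,\;z+(1-\kappa)\frac\gamma\eta\,\hat q^2\Big) \tag{4}
$$

*for all $L_x$, all $L_y\ge3$, all disorder realizations, all $q\in(2\pi/L_y)\mathbb Z$ and all $0<z\le\gamma/\eta$. With $\kappa=0$, the inequality holds for all $z>0$.*

To prove it, we rescale time so that $\eta=1$, and use the representation of Helffer and Sjöstrand [14]. With $\partial_r=\partial/\partial\varphi_r$, the generator of the dynamics is $\mathcal L=\sum_r[T\partial_r^2-(\partial_r\mathcal H)\partial_r]$. A field pulse at $r'$ shifts $\varphi_{r'}$, so that $\chi_{rr'}=\langle\partial_{r'}(z-\mathcal L)^{-1}\varphi_r\rangle$.

We now consider vectors $A=(A_r[\varphi])_r$, with scalar product $(A,A')=\sum_r\langle A_r^*A'_r\rangle$. Differentiating $\mathcal L$ shows that the gradient $\partial=(\partial_r)_r$ satisfies $\partial(z-\mathcal L)=(z+\mathbf H)\partial$, where

$$
(\mathbf HA)_r=-\mathcal LA_r-\gamma(\Delta A)_r+U_rA_r,\qquad U_r=\nu_rV''(\varphi_r). \tag{5}
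$$

The lattice Laplacian $\Delta$ acts on the index $r$, with zero boundary values along $x$. Writing $(e_q)_r=e^{iqy}$ and $\mathbf 1=e_0$, we obtain

$$
L_y\,\chi(q,z)=\big(e_q,(z+\mathbf H)^{-1}e_q\big). \tag{6}
$$

Although $U_r$ can be negative, $\mathbf H$ is nonnegative. Indeed, integration by parts in the Gibbs measure gives

$$
(A,\mathbf HA)=\frac1T\Big\langle\Big|\sum_r(\partial_r\mathcal H-T\partial_r)A_r\Big|^2\Big\rangle+\frac T2\sum_{r,r'}\big\langle|\partial_rA_{r'}-\partial_{r'}A_r|^2\big\rangle .
$$

Equation (6) therefore has the variational form

$$
L_y\,\chi(q,z)=\sup_X\big[2\,\mathrm{Re}(e_q,X)-(X,(z+\mathbf H)X)\big]. \tag{7}
$$

We choose the trial vector $X_r=e^{iqy}A_r$, where $A=(z'+\mathbf H)^{-1}\mathbf 1$ is real. This is the choice used to show that a polaron is heavier than the bare particle [15]. The phase affects only the bonds along $y$. With $B_r=A_{r+\hat y}-A_r$,

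$$
(X,\mathbf HX)=(A,\mathbf HA)+\gamma\hat q^2\big(\|A\|^2-\tfrac12\|B\|^2\big).
$$

Since $(\mathbf 1,A)=(A,(z'+\mathbf H)A)=L_y\chi(0,z')$, Eq. (7) gives

$$
L_y\big[\chi(q,z)-\chi(0,z')\big]\ \ge\ (z'-z-\gamma\hat q^2)\|A\|^2+\tfrac12\gamma\hat q^2\|B\|^2. \tag{8}
$$

The choice $z'=z+\gamma\hat q^2$ proves Eq. (4) with $\kappa=0$. In Appendix A we prove that $\|B\|^2\ge2\kappa\|A\|^2$ for $0<z'\le5\gamma$, uniformly in the size and the disorder. The choice $z'=z+(1-\kappa)\gamma\hat q^2$ then proves Eq. (4) in full.

We now restore $\eta$ and apply this to a clean wall between phases of magnetization $\pm\varphi_s$. Displacing the wall by $u$ changes the magnetization of a row by $-2\varphi_su$. Equation (2) thus predicts $\chi=4\varphi_s^2/(\tilde\eta z+cq^2)$ at large scales. More precisely, we say that the elastic description holds if

$$
L_y^{-2}\,\chi\Big(\frac{2\pi n}{L_y},\frac z{L_y^2}\Big)\to\frac{4\varphi_s^2}{\tilde\eta z+4\pi^2n^2c}\qquad(n=0,1;\ z>0)
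$$

along some sequence of sizes with $L_y\to\infty$. Because $\chi(0,z)$ decreases with $z$ and $\hat q^2\le q^2$, Eq. (4) passes to this limit and gives

$$
\boxed{\ \frac c{\tilde\eta}\le(1-\kappa)\,\frac\gamma\eta<\frac\gamma\eta\ } \tag{9}
$$

Thus, whenever an elastic line describes the wall at $T>0$, its parameters violate the equality $c/\tilde\eta=\gamma/\eta$ of Eq. (3). The constant $\kappa$ depends on the mesh, while the bound $c/\tilde\eta\le\gamma/\eta$ does not.

## III. Interface parameters at first order in temperature (clean systems)

We now compute the deviation for $\ell\ll w$. We measure lengths in units of $w$, times in units of $\eta w^2/\gamma$, the field $\varphi$ in units of $\varphi_0$ and energies in units of $T^\star$. The temperature becomes $\tau=T/T^\star$, and $V=\frac12(1-\varphi^2)^2$ up to a constant. The soliton is $m(x)=\tanh x$, and $c_0=\tilde\eta_0=4/3$.

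Fluctuations are governed by $\mathcal M=-\partial_x^2+U(x)$, where $U=V''(m)=4-6m'$. Its eigenfunctions $f_n$ are listed in Appendix B. The eigenvalues $\omega_n^2$ are $0$ (translation), $3$ (shape mode) and $4+k^2$ (continuum). Sums over $n$ include the integral over $k$. The mode $f_n(x)e^{ipy}$ relaxes at the rate $\Lambda_n(p)=\omega_n^2+p^2$ and has variance $\tau/\Lambda_n(p)$.

We take a periodic wall of length $1\ll L\ll1/\tau$ and measure $x$ from its center of mass. Terms of order $\tau/L$, which include the Jacobian of this change of variables, are dropped. The line parameters come out independent of $L$, as local coefficients must.

Let $\varphi=m+\varphi_1+\psi$, where $\langle\psi\rangle=0$ and $\varphi_1=O(\tau)$. The sum over modes, done in Appendix B, gives

$$
\langle\psi^2\rangle=g+\beta m'+b_L\,m'^2, \tag{10}
$$

$$
\beta=\frac\tau{4\sqrt3},\qquad b_L=b+\frac{\tau L}{16},\qquad b=-\beta-\frac{3\tau}{8\pi}.
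$$

The cutoff enters only through the bulk variance

$$
g=\tau\int\frac{d^2k}{(2\pi)^2}\frac1{k^2+4}\simeq\frac\tau{4\pi}\ln\frac{8w^2}{\ell^2}, \tag{11}
$$

where the last form refers to the lattice of Sec. II. We assume $g\ll1$.

The averaged equation of motion is $\mathcal M\varphi_1=-6m\langle\psi^2\rangle$. It is solved using $\mathcal M(m+xm')=4m$, $\mathcal M(xm')=4mm'$ and $\mathcal Mm''=-12mm'^2$:

$$
\varphi_1=-\tfrac32g\,(m+xm')-\tfrac32\beta\,xm'+\tfrac12b_L\,m''. \tag{12}
$$

Apart from the capillary term proportional to $L$, this is the known one-loop profile [9,10].

The static parameters follow directly. Far from the wall $\varphi_s=1-\frac32g$, and $F=-2\varphi_sh$. By isotropy the stiffness equals the tension, which is the kink mass with $\hbar$ replaced by $\tau$. Dashen, Hasslacher and Neveu [8] showed that, after the replacement $\alpha\to\alpha(1-3g)$, this mass receives the correction $\tau\big(\frac1{2\sqrt3}-\frac3\pi\big)$ in our units. We recover their value independently in Sec. V.

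For the friction, we compute the relaxation rate of a capillary wave, which equals $cq^2/\tilde\eta$ for the line. A small perturbation of the field obeys

$$
\partial_t\,\delta\varphi=\big[\partial_y^2-\mathcal M-12m\psi-W\big]\delta\varphi,\qquad W=12m\varphi_1+6\psi^2 .
$$

We average its propagator over $\psi$, to second order in $12m\psi$ and first order in $W$. As $f_0=\frac{\sqrt3}2m'$ and $U'=12mm'$, the vertex coupling $f_0$ to $f_n$ and $f_{n'}$ is $\frac{\sqrt3}2U'_{nn'}$, with $U'_{nn'}=\int f_n^*U'f_{n'}\,dx$. Off-diagonal self-energies shift the capillary pole only at order $\tau^2$. The pole therefore satisfies

$$
z+q^2+\langle W\rangle_{00}-\Sigma(q,z)=0,
$$

$$
\Sigma(q,z)=\frac{3\tau}4\int_p\sum_{n,n'}\frac{|U'_{nn'}|^2}{\Lambda_n(p)\,[z+\Lambda_n(p)+\Lambda_{n'}(p+q)]}. \tag{13}
$$

Here $\int_p=L^{-1}\sum_p\to\int dp/2\pi$, with the global translation omitted.

Translation invariance places the pole at $z=0$ when $q=0$, so that $\langle W\rangle_{00}=\Sigma(0,0)$. This subtraction removes both the cutoff and the terms growing with $L$. At this order we may set $z=-q^2$ in $\Sigma$. The bracket in Eq. (13) then becomes $E+2pq$, where $E=\Lambda_n(p)+\Lambda_{n'}(p)$. Symmetrizing in $p$, we find the relaxation rate

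$$
-z=q^2\Big[1-3\tau\int_p\sum_{n,n'}\frac{p^2\,|U'_{nn'}|^2}{\Lambda_n(p)\,E\,(E^2-4p^2q^2)}\Big]. \tag{14}
$$

Parity gives $U'_{00}=0$, so every term has $E\ge3$, and we can let $q\to0$. The bracket tends to $1-a\tau$ with, after symmetrizing in $n$ and $n'$,

$$
a=\frac32\int_p\sum_{n,n'}\frac{p^2|U'_{nn'}|^2}{\Lambda_n\Lambda_{n'}E^2}
=\frac38\sum_{n,n'}\frac{|U'_{nn'}|^2}{\Omega\,s^3(s+2\Omega)}. \tag{15}
$$

We have set $s=\omega_n+\omega_{n'}$ and $\Omega^2=\frac12(\omega_n^2+\omega_{n'}^2)$. The $p$ integral follows from

$$
\frac{(\omega_n^2-\omega_{n'}^2)^2}{\Lambda_n\Lambda_{n'}E^2}=\frac1{\Lambda_n\Lambda_{n'}}-\frac4{E^2},\qquad
\int_p\frac{p^2}{\Lambda_n\Lambda_{n'}}=\frac1{2s},\qquad \int_p\frac{4p^2}{E^2}=\frac1{4\Omega}.
$$

Every term in Eq. (15) is nonnegative, in agreement with Eq. (9). Appendix B gives $a\simeq0.198$. Returning to physical units, we have

$$
\boxed{\ \frac c{\tilde\eta}=\frac\gamma\eta\Big(1-a\frac T{T^\star}\Big),\qquad a\simeq0.198\ } \tag{16}
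$$

and the mapping at first order in temperature reads

$$
\begin{aligned}
c&=c_0\Big[1-\tfrac92g-\Big(\tfrac9{4\pi}-\tfrac{\sqrt3}8\Big)\tau\Big]\simeq c_0\big[1-\tfrac92g-0.500\,\tau\big],\\
\tilde\eta&=\tilde\eta_0\Big[1-\tfrac92g-\Big(\tfrac9{4\pi}-\tfrac{\sqrt3}8-a\Big)\tau\Big]\simeq\tilde\eta_0\big[1-\tfrac92g-0.301\,\tau\big],\\
F&=F_0\big[1-\tfrac32g\big].
\end{aligned} \tag{17}
$$

A renormalization of $\alpha$ and $\delta$ in Eq. (3) cannot reproduce Eq. (17), since it leaves $c/\tilde\eta$ unchanged. About 89% of $a$ comes from the coupling of capillary waves to the shape mode.

## IV. Roughness of interfaces

For an initially flat clean line, the roughness $B(r,t)=\langle[u(y+r,t)-u(y,t)]^2\rangle$ grows as $Tr/c$ at short distances. At large distances it saturates at $T\sqrt{8t/(\pi c\tilde\eta)}$ [1]. Let $B_0$ be the prediction based on Eq. (3), and let $r_\times$ be the distance at which the two asymptotes meet. Equation (17) gives

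$$
\frac B{B_0}\simeq
\begin{cases}
1+\frac92g+0.500\,\tau, & w\ll r\ll r_\times,\\[2pt]
1+\frac92g+0.401\,\tau, & r\gg r_\times,
\end{cases}
\qquad
r_\times=\sqrt{\frac{8\gamma t}{\pi\eta}}\Big(1-\frac a2\tau\Big). \tag{18}
$$

The wall is rougher than the soliton mapping predicts, and its correlations spread more slowly. The crossover length isolates $a$, with no dependence on the cutoff at this order.

The simulations of Ref. [1] use $w^2=2$ and $\ell=1$, for which Eq. (11) gives $g\approx0.2\,\tau$. The excess roughness is then about 7% at $T=0.05$ and 20% at $T=0.15$, the temperature above which deviations were reported. These figures are only indicative, because that mesh is not small compared with $w$. They show that a sizable deviation from $B_0$ is expected even while the wall is still an elastic line.

## V. Disordered systems

We now take $\zeta$ to be a weak, centered, short-range disorder with covariance $\delta^2(\mathbf r-\mathbf r')$, and return to reduced units. At first order in $\epsilon$, it adds $\epsilon\int\zeta\langle V(\varphi)\rangle\,d^2r$ to the free energy of the wall. In the line model, this corresponds to

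$$
F_p(u,y)=-\epsilon\,\partial_u\!\int dx\,\zeta(x,y)\,G(x-u).
$$

The force correlator is then $\epsilon^2\delta(y-y')\Gamma(u-u')$, with Fourier transform $\hat\Gamma(k)=k^2\hat G(k)^2$. Reference [1] corresponds to

$$
G_0=V(m)=\tfrac12m'^2,\qquad \hat G_0(k)=\frac{\pi k(k^2+4)}{12\sinh(\pi k/2)}.
$$

To find $G$ at the next order, we require both models to give the same mean potential at fixed center of mass. In the GL model, with the bulk value subtracted, this is

$$
G_0+V'(m)\varphi_1+\tfrac12U\langle\psi^2\rangle-2g .
$$

Inserting Eqs. (10) and (12), we obtain

$$
(1-6g-6\beta)G_0+2\beta m'-\tfrac32(g+\beta)\,xG_0'+\tfrac12b_LG_0''. \tag{19}
$$

In the line model, the same quantity is $G+\frac12\langle u^2\rangle G_0''$, with $\langle u^2\rangle=\tau L/(12c_0)=\tau L/16$. The terms proportional to $L$ coincide. Hence $G$ is given by Eq. (19) with $b_L$ replaced by $b$. This subtraction avoids counting twice the capillary fluctuations that Eq. (2) already generates.

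The Fourier transforms of $m'$ and $xG_0'$ are $12\hat G_0/(k^2+4)$ and $-\partial_k(k\hat G_0)$. We thus find

$$
\boxed{\ \hat\Gamma(k)=\hat\Gamma_0(k)\Big[1-\frac{24(g-\beta)}{k^2+4}-\frac{3\pi}2(g+\beta)\,k\coth\frac{\pi k}2+\Big(\beta+\frac{3\tau}{8\pi}\Big)k^2\Big]\ } \tag{20}
$$

where $\hat\Gamma_0=k^2\hat G_0^2$ is the correlator of Ref. [1] and $\beta=\tau/(4\sqrt3)$. The expansion holds at fixed $k$. Temperature changes the shape of the correlator as well as its amplitude. The disorder strength $\hat G(0)^2$ is multiplied by $1-9g+\frac{\sqrt3}4\tau$.

A sum rule provides a check. Multiplying $V$ by a uniform factor $\lambda$ changes the tension at the rate $\int G\,dx$. On the lattice, $c\ell$ depends on $\lambda$ and $\ell$ only through $\lambda\ell^2$. Therefore

$$
\int G\,dx=\tfrac12\,(c+\ell\,\partial_\ell c). \tag{21}
$$

Equation (19) gives $\frac23\big[1-\frac92g+\frac{\sqrt3}8\tau\big]$ for the left-hand side. Equation (17), with $\ell\partial_\ell g=-\tau/2\pi$, gives the same value for the right-hand side.

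Finally, we check by power counting that no other term enters Eq. (2) at this order. Elasticity, noise, pinning and drive compete when, for a small parameter $\theta$,

$$
\tau\sim\theta,\quad \epsilon\sim\theta^{3/2},\quad h\sim\theta^2,\quad u\sim1,\quad y\sim\theta^{-1},\quad t\sim\theta^{-2}.
$$

Every term in Eq. (2) is then of order $\theta^2$. The eliminated modes are massive, so they generate local terms. These respect detailed balance and the symmetries $y\to-y$ and $(x,\varphi,h)\to(-x,-\varphi,-h)$.

An additional term in the clean equation, or in the force linear in $\zeta$, carries at least two more $y$ derivatives, one more time derivative or one more factor of $h$. It is smaller by $\theta^2$, as are the two-loop corrections. Forces quadratic in $\zeta$ are smaller by $\theta^{3/2}$. Up to logarithms, Eqs. (17) and (20) therefore reduce the relative error of the mapping from $\theta$ to $\theta^{3/2}$.

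## VI. Conclusion and perspectives

We have extended the connection between the GL and elastic line models in two ways. The response inequality (4) holds at any positive temperature, with or without disorder, and makes the Allen–Cahn value of $c/\tilde\eta$ a strict upper bound for the lattice wall. Equations (17) and (20) give all the parameters of the disordered line at first order in temperature, with no adjustable constant.

We have not proved that the elastic limit assumed in Eq. (9) exists, and our constant $\kappa$ is not optimized. No simulations were performed. A direct test would be to measure $r_\times$, or the rate $2\pi c/\tilde\eta$ at which a large closed domain loses area [7], on a fine mesh. Matching at two loops would be needed to approach $T^\star$.

## Appendix A: Uniform strictness of the bound

We prove that $\|B\|^2\ge2\kappa\|A\|^2$ for $A=(z'+\mathbf H)^{-1}\mathbf 1$ and $0<z'\le5\gamma$. The letter $C$ denotes constants that depend only on $T,\alpha,\delta,\gamma,\nu_\pm$.

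Let $P$ be the Gibbs density. Conjugation by $\sqrt P$ turns $\mathbf H$ into a matrix Schrödinger operator with a polynomial potential growing as $|\varphi|^6$. Hence $A_r\sqrt P$ is a Schwartz function, which justifies the integrations by parts here and in Sec. II.

Set $\mathbf K=z'-\mathcal L-\gamma\Delta$, so that $(\mathbf K+U)A=\mathbf 1$. Its three terms are nonnegative operators, $(A,-\mathcal LA)=T\sum_{r,r'}\langle(\partial_{r'}A_r)^2\rangle$, and $\|\Delta\|\le8$. Products such as $\varphi A$ are taken site by site.

**Bounds on $A$.** Summing the identity $\langle\varphi_r\partial_r\mathcal H\rangle=T$ over $r$ gives $\sum_r\langle\varphi_r^4\rangle\le C\|\mathbf 1\|^2$, because the gradient terms are bounded below by $-C\|\mathbf 1\|^2$. It follows that

$$
\|\mathbf 1\|^2=((\mathbf K+U)\mathbf 1,A)\le C\|\mathbf 1\|\,\|A\|,
$$

so $\|\mathbf 1\|\le C\|A\|$. Testing the equation for $A$ against $A$, and using $U_r\ge3\delta\nu_-\varphi_r^2-\alpha\nu_+$, we get

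$$
(A,\mathbf KA)+\|\varphi A\|^2\le C\|A\|^2. \tag{A1}
$$

Next we test it against $\varphi^2A$. We have

$$
(\varphi^2A,-\mathcal LA)=(\varphi A,-\mathcal L\,\varphi A)-T\|A\|^2\ge-T\|A\|^2 .
$$

Therefore $3\delta\nu_-\|\varphi^2A\|^2\le C\|\varphi^2A\|\,\|A\|+T\|A\|^2$, and

$$
\|UA\|\le C\|A\|. \tag{A2}
$$

**Equation for $B$.** The shift of the index $r$ along $y$ commutes with $\mathbf K$ and leaves $\mathbf 1$ invariant. With $D_r=U_r-U_{r+\hat y}$,

$$
(\mathbf KB)_r=U_rA_r-U_{r+\hat y}A_{r+\hat y}=D_rA_r-U_{r+\hat y}B_r. \tag{A3}
$$

The first form and Eq. (A2) give $(B,\mathbf KB)\le C\|A\|\,\|B\|$.

Let $0\le j\le1$ be smooth, equal to 1 on $[-R,R]$ and zero outside $[-2R,2R]$. Define $\Theta_r=D_r\,j(\varphi_r)\,j(\varphi_{r+\hat y})$. The functions $\Theta_r$ and $\Theta_rU_{r+\hat y}$, and the gradient of $\Theta_r$, are bounded by a constant $C_R$ that also depends on $R$. By Eq. (A1), $(\Theta A,\mathbf K\Theta A)\le C_R\|A\|^2$.

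We test the second form of Eq. (A3) against $\Theta A$, and apply the Cauchy–Schwarz inequality for $\mathbf K$. With $\varrho=\|B\|/\|A\|$, this gives

$$
\sum_r\langle\Theta_rD_rA_r^2\rangle\le C_R\,(\sqrt\varrho+\varrho)\,\|A\|^2. \tag{A4}
$$

**Lower bound on the left-hand side.** Consider the probability measure on pairs $(r,\varphi)$ with density $A_r^2P/\|A\|^2$. By Eq. (A1) and $A_r=A_{r+\hat y}-B_r$,

$$
\mathrm{Prob}\big(|\varphi_r|>R\ \text{or}\ |\varphi_{r+\hat y}|>R\big)\le C/R^2+2\varrho^2. \tag{A5}
$$

We must also show that this measure does not concentrate near $D_r=0$. For $\Psi_r=A_r\sqrt P$, an integration by parts gives

$$
\int(\partial_r\Psi_r)^2=\langle(\partial_rA_r)^2\rangle-\frac{\langle A_r^2(\partial_r\mathcal H)^2\rangle}{4T^2}+\frac{\langle A_r^2(4\gamma+U_r)\rangle}{2T}.
$$

By Eq. (A1), the sum of this expression over $r$ is at most $C\|A\|^2$.

Now fix all variables except $\varphi_r$. Then $\sup\Psi_r^2\le\int|\Psi_r\partial_r\Psi_r|\,d\varphi_r$. Moreover, $D_r$ is quadratic in $\varphi_r$ with leading coefficient at least $3\delta\nu_-$, so the set $\{|D_r|\le\mu\}$ has length at most $C\sqrt\mu$. Integrating over the other variables and summing over $r$, the Cauchy–Schwarz inequality gives

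$$
\mathrm{Prob}(|D_r|\le\mu)\le C\sqrt\mu. \tag{A6}
$$

Choose $R$ and $\mu$ so that the terms $C/R^2$ and $C\sqrt\mu$ add up to at most $1/4$. If $\varrho^2\ge1/8$, there is nothing to prove. Otherwise $\Theta_rD_r\ge\mu^2$ with probability at least $1/2$, while $\Theta_rD_r\ge0$ always. Equation (A4) then yields $\mu^2/2\le C_R(\sqrt\varrho+\varrho)$.

In both cases $\varrho$ is bounded below by a positive constant, independent of the size, of $z'$ and of the disorder realization. This completes the proof of Eq. (4).

## Appendix B: Kink modes and the constant $a$

With $N_k^2=(1+k^2)(4+k^2)$, the normalized modes are

$$
f_0=\frac{\sqrt3}2m',\qquad f_1=\sqrt{\frac32}\,\frac m{\cosh x},\qquad f_k=\frac{e^{ikx}(3m^2-3ikm-1-k^2)}{\sqrt{2\pi}\,N_k}.
$$

The continuum modes satisfy

$$
2\pi|f_k|^2=1-\frac{3m'^2}{k^2+4}-\frac{3m^2m'}{k^2+1}.
$$

The $p$ sum of $1/\Lambda_n$ gives $1/(2\omega_n)$ for a massive mode and $L/12$ for the translation mode. Equation (10) then follows from $m^2=1-m'$ and

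$$
\int\frac{dk}{4\pi\omega_k(k^2+4)}=\frac1{8\pi},\qquad \int\frac{dk}{4\pi\omega_k(k^2+1)}=\frac1{6\sqrt3}.
$$

The matrix elements of $U'$ are known from kink perturbation theory [16]. They reduce to the integrals $I_j=\int e^{ikx}m^jm'\,dx$ and $J_j=\int e^{ikx}m^j\,\mathrm{sech}\,x\,dx$, which obey

$$
I_0=\frac{\pi k}{\sinh(\pi k/2)},\qquad (j+2)I_{j+1}=jI_{j-1}+ikI_j,
$$

$$
J_0=\frac\pi{\cosh(\pi k/2)},\qquad (j+1)J_{j+1}=jJ_{j-1}+ikJ_j .
$$

Since $[\partial_x,\mathcal M]=U'$, we have $|U'_{n0}|=\omega_n^2|d_n|$ with $d_n=\int f_n^*f_0'\,dx$. One finds $U'_{00}=U'_{11}=0$ and

$$
|d_1|^2=\frac{9\pi^2}{128},\qquad |d_k|^2=\frac{3\pi k^4(4+k^2)}{128(1+k^2)\sinh^2(\pi k/2)},
$$

$$
|U'_{k1}|^2=\frac{3\pi(1+k^2)^3(3+k^2)^2}{64(4+k^2)\cosh^2(\pi k/2)},\qquad
|U'_{kk'}|=\frac{3(k^2-k'^2)^2(4+k^2+k'^2)}{8N_kN_{k'}\,|\sinh\frac\pi2(k-k')|}.
$$

Separating the terms of Eq. (15) that involve $f_0$, we obtain

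$$
a=\frac34(2-\sqrt2)\,Z+a',\qquad Z=\frac{3\sqrt3\,\pi^2}{128}+\int dk\,\frac{|d_k|^2}{\sqrt{4+k^2}}, \tag{B1}
$$

where $a'$ is the sum over $n,n'\ne0$. The remaining integrals were evaluated by hand with the trapezoidal rule. They give $Z\simeq0.44474$ and the following contributions to $a$.

| Pair of modes | Contribution to $a$ |
|---|---|
| translation, shape | $9\sqrt3\,\pi^2(2-\sqrt2)/512\simeq0.1760$ |
| translation, continuum | $0.0194$ |
| shape, continuum | $0.0021$ |
| continuum, continuum | $0.0008$ |

Their sum is $a\simeq0.198$.

One can also bracket $a$ without quadrature. Completeness gives $\sum_n|d_n|^2=4/5$ and $\sum_n\omega_n^2|d_n|^2=96/35$. Jensen's inequality and $\omega_k\ge2$ then place the integral in Eq. (B1) between $0.0424$ and $0.0531$.

For $a'$, we use $\Omega s^3(s+2\Omega)\ge s^5\ge32(\omega_n\omega_{n'})^{5/2}$, followed by the arithmetic–geometric mean inequality, completeness and $2\pi|f_k|^2\le1$. This gives

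$$
0\le a'\le\frac3{256}\sum_{n,n'\ne0}\frac{|U'_{nn'}|^2}{\omega_n^5}\le\frac3{256}\Big[\frac{384/35-81\pi^2/128}{3^{5/2}}+\frac8{5\pi}\Big]<0.0096 .
$$

Hence $0.194<a<0.209$.

## Appendix C: Driven wall

As a check, we compute the friction from the velocity $v$ of a wall in a small field. In the moving frame, the mean profile $\bar\varphi$ obeys

$$
v\bar\varphi'+\bar\varphi''-V'(\bar\varphi)-\tfrac12V'''(\bar\varphi)\langle\psi^2\rangle+h=0 .
$$

The advection term $v\partial_x\psi$ adds to the equilibrium covariance of $\psi$ a part with matrix elements $-v\tau U'_{nn'}/(\Lambda_n\Lambda_{n'}E)$.

We multiply the equation by $\bar\varphi'$ and integrate over $x$. The equilibrium terms give the free-energy difference between the two phases. The result is $\tilde\eta v=-2\varphi_sh$, with

$$
\tilde\eta=\int\bar\varphi'^2dx+\frac\tau2\int_p\sum_{n,n'}\frac{|U'_{nn'}|^2}{\Lambda_n\Lambda_{n'}E}. \tag{C1}
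$$

By Eq. (12), the first term equals $\frac43-6g-2\beta-\frac{16}{15}b_L$. Its part $-\tau L/15$ cancels the contribution $\frac{\tau L}{12}\sum_n|d_n|^2$ of the second term.

After the $p$ integration, Eq. (C1) agrees with Eq. (17) if and only if

$$
\sum_{n,n'\ne0}\frac{|U'_{nn'}|^2}{4\,\omega_n\omega_{n'}s^3}=\frac32Z-\frac{17}{5\pi}+\frac{11}{15\sqrt3}.
$$

The same hand quadrature gives $0.00587+0.00237=0.00824$ on the left and $0.00825$ on the right. The friction obtained from the driven wall thus agrees with the one obtained from capillary relaxation, within the accuracy of the quadrature.
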